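\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ext}{\mathbf{E}}
\newcommand{\ret}{\mathcal{R}}
\newcommand{\emptyw}{\varepsilon}
\DeclareMathOperator{\Card}{Card}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Return groups of suffix-connected languages via cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    A theorem of Goulet-Ouellet states that the return groups of a uniformly recurrent suffix-connected language are all conjugate, and expresses their rank in terms of the extension graph of the empty word. We give a short, self-contained proof which uses neither Rauzy graphs nor Stallings foldings. We color the positions of an infinite word by the cosets of a return group, and we observe that the color of a position depends only on the preceding letter. The return group can then be read off a digraph with one edge per letter.
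\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

In \cite{Berthe2015}, Berthé et al.\ proved that the return sets of a uniformly recurrent language generate the free group on the alphabet as soon as all its extension graphs are connected. This is the algebraic half of their \emph{Return Theorem}. Goulet-Ouellet later weakened the hypothesis to a condition named \emph{suffix-connectedness}, which puts no constraint on the empty word and allows infinitely many disconnected extension graphs \cite{Goulet2022}. The purpose of this paper is to give a simpler proof of his main result.

\begin{theorem}[{\cite[Theorem~1.1]{Goulet2022}}]\label{t:main}
    Let $L$ be a uniformly recurrent suffix-connected language on an alphabet $A$ with $n$ letters, and let $c$ be the number of connected components of the extension graph of the empty word. Then the subgroups of the free group $F(A)$ generated by the return sets of $L$ are pairwise conjugate and have rank $n-c+1$.
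\end{theorem}

Like the original, our proof computes these subgroups explicitly. It also yields the following statement, in which the equivalence is \cite[Corollary~1.2]{Goulet2022}.

\begin{corollary}\label{c:main}
    Under the same assumptions, every return set generates a free factor of $F(A)$, and the following conditions are equivalent:
    \begin{enumerate}
        \item Every return set generates $F(A)$.
        \item At least one return set generates a subgroup of rank $n$.
        \item $c=1$.
    \end{enumerate}
\end{corollary}

The proof in \cite{Goulet2022} follows the plan of \cite{Berthe2015}, and has three parts. First, Stallings foldings are used to show that the Rauzy graphs of all positive orders define the same groups \cite[Propositions~3.2 and~5.3]{Goulet2022}. Next, each return group is squeezed between the groups of two Rauzy graphs, by an induction on paths combined with the fact that positive loops generate the group of a strongly connected digraph \cite[Proposition~6.2]{Goulet2022}. Lastly, the Rauzy graph of order~1 is folded to obtain the rank \cite[Lemma~7.2]{Goulet2022}. The later treatments that we know of take the same route: see \cite{Durand2022} for the Return Theorem, and \cite{Gheeraert2024} for an extension to eventually suffix-connected languages.

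We work instead with the cosets of the return group $K$ that we wish to compute. Reading an infinite word letter by letter, starting from $K$, attaches a coset to each position. By uniform recurrence, this coset is determined by a bounded number of preceding letters. Suffix-connectedness lowers that number to one, and $K$ is then found by inspection. Apart from the textbook spanning tree basis, whose proof we include, the argument rests on the single identity~\eqref{e:edge}, which is used twice.

Several ingredients have precedents. Our coloring is a \emph{cobounding map} modulo $K$, read along one orbit. Such maps were studied, for finite groups, by Berthé, Goulet-Ouellet, Nyberg-Brodda, Perrin and Petersen, who related them to return words \cite[Section~7]{Berthe2024}. Coboundaries that depend on a single letter go back to Host \cite{Host1986}. Mercat encoded them by digraphs with one edge per letter \cite[Section~2.3]{Mercat2024}, and Berthé, Cecchi Bernales and Espinoza showed that the real ones form a space of dimension $c-1$ \cite[Theorem~3.14]{Berthe2026}; our last step is a non-commutative relative of these results. Finally, walking along a suffix extension graph in order to remove one letter is the idea behind \cite[Proposition~5.3]{Goulet2022}, which in turn extends \cite[Proposition~4.2]{Berthe2015}. Our contribution is to apply this idea directly to the cosets of $K$, which makes both the foldings and the comparison with Rauzy graphs unnecessary. None of the results just cited is used in our proofs.

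The paper is organized as follows. Section~\ref{s:connectedness} recalls the definitions. Section~\ref{s:digraph} describes the digraph whose groups turn out to be the return groups. Section~\ref{s:colorings} introduces the coloring and contains the core of the argument. Theorem~\ref{t:main} and its corollary are proved in Section~\ref{s:main}, and Section~\ref{s:conclusion} comments on the hypotheses.

\section{Suffix-connectedness}
\label{s:connectedness}

Throughout, $A$ is an alphabet with $n$ letters, and $A^*$ is viewed as a subset of $F(A)$. The empty word $\emptyw$ is the identity of both. Given a finite or infinite word $x$, we write $x(i)$ for its letter at index $i$, and $x[i:j]=x(i)\cdots x(j-1)$.

We fix a language $L$ which contains $A$ and is closed under taking factors. It is \emph{recurrent} if for all $u,v\in L$ we have $uwv\in L$ for some non-empty word $w$. In that case, every word of $L$ can be extended on both sides within $L$. It is \emph{uniformly recurrent} if, in addition, each word of $L$ is a factor of all sufficiently long words of $L$. Unless stated otherwise, $L$ is assumed to be uniformly recurrent.

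For $y\in L$ and $d\geq 1$, the \emph{extension graph} $\ext_{d,d}(y)$ is the following bipartite graph. Its \emph{left vertices} are the words $s\in A^d$ with $sy\in L$, its \emph{right vertices} are (disjoint copies of) the words $t\in A^d$ with $yt\in L$, and $s$ is adjacent to $t$ when $syt\in L$. We write $\ext(y)$ for $\ext_{1,1}(y)$.

\begin{definition}[{\cite{Goulet2022}}]\label{d:suffix}
    A word $w\in L$ is \emph{suffix-connected} if it has a factorization $w=py$, with $p,y\in A^*$, such that for $d=|p|+1$ the left vertices
    \begin{equation*}
        ap \qquad (a\in A,\ aw\in L)
    \end{equation*}
    all belong to the same connected component of $\ext_{d,d}(y)$. The language $L$ is \emph{suffix-connected} if this holds for every non-empty $w\in L$.
\end{definition}

Taking $p=\emptyw$ shows that $w$ is suffix-connected whenever $\ext(w)$ is connected.

\begin{definition}
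    Let $u,v$ be words such that $uv$ is a non-empty word of $L$. The \emph{return set} $\ret_{u,v}$ consists of the words $r$ such that $urv$ belongs to $L$ and has exactly two occurrences of $uv$, one as a prefix and one as a suffix. The \emph{return group} $K_{u,v}$ is the subgroup of $F(A)$ generated by $\ret_{u,v}$.
\end{definition}

\begin{remark}
    The condition $uv\neq\emptyw$ is also assumed in the proof of \cite[Lemma~7.1]{Goulet2022}. The excluded set $\ret_{\emptyw,\emptyw}=A$ generates $F(A)$, which agrees with Theorem~\ref{t:main} exactly when $c=1$.
\end{remark}

\section{The component digraph}
\label{s:digraph}

Each letter $a$ appears twice in $\ext(\emptyw)$. Let $\omega(a)$ be the connected component which contains the left vertex $a$, and $\alpha(a)$ the one which contains the right vertex $a$.

\begin{definition}
    The \emph{component digraph} $\Gamma$ has as vertices the $c$ components of $\ext(\emptyw)$. For each letter $a$, it has one edge, labeled $a$, from $\alpha(a)$ to $\omega(a)$.
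\end{definition}

A path in $\Gamma$ may cross the edge $a$ backwards, in which case it reads $a^{-1}$. The labels of the loops at a vertex $C$ form a subgroup $H_C$ of $F(A)$. The definition of $\ext(\emptyw)$ gives, for all letters $a,b$,
\begin{equation}\label{e:consecutive}
    ab\in L \implies \omega(a)=\alpha(b),
\end{equation}
so every word of $L$ labels a path in $\Gamma$. Any two letters occur in a common word of $L$, and every vertex is an endpoint of some edge. Hence $\Gamma$ is connected.

\begin{example}
    If $A=\{0,1,2\}$ and $L\cap A^2=\{01,10,12,20\}$, then $\Gamma$ has two vertices $C,D$, with an edge $0$ from $C$ to $D$, an edge $1$ from $D$ to $C$, and a loop $2$ at $C$. Thus $H_C=\langle 01,2\rangle$.
\end{example}

The next lemma is the usual computation of the fundamental group of a graph.

\begin{lemma}\label{l:rank}
    The groups $H_C$ are pairwise conjugate and have rank $n-c+1$.
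\end{lemma}

\begin{proof}
    If $g$ labels a path from $C$ to $D$, then $H_C=gH_Dg^{-1}$. Now fix $C$ and a spanning tree of $\Gamma$, and let $T\subseteq A$ be the set of labels of its $c-1$ edges. Let $q_D\in F(T)$ be the label of the path from $C$ to $D$ in the tree, and put
    \begin{equation*}
        h_a=q_{\alpha(a)}\,a\,q_{\omega(a)}^{-1}\in H_C \qquad (a\in A).
    \end{equation*}
    If a loop at $C$ reads $a_1^{e_1}\cdots a_k^{e_k}$, with $e_i=\pm1$, then the product $h_{a_1}^{e_1}\cdots h_{a_k}^{e_k}$ telescopes to its label. Since $h_a=\emptyw$ for $a\in T$, the elements $h_a$ with $a\notin T$ generate $H_C$. They do so freely, because the morphism $F(A)\to F(A\setminus T)$ which erases $T$ sends each of them to the corresponding letter $a$. There are $n-c+1$ of them.
\end{proof}

\section{Return sets and colorings}
\label{s:colorings}

Fix a return group $K=K_{u,v}$. By extending $uv$ repeatedly on both sides, we obtain a word $x\in A^\zz$ whose factors are in $L$ and such that $0$ belongs to
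\begin{equation*}
    I=\{i\in\zz : x[i-|u|:i+|v|]=uv\}.
\end{equation*}
By uniform recurrence, every word of $L$ occurs in $x$. It follows that
\begin{equation}\label{e:return}
    \ret_{u,v}=\{x[i:j] : \text{$i<j$ are consecutive elements of $I$}\}.
\end{equation}

We color each position $i\in\zz$ by a right coset $\kappa(i)$ of $K$ in $F(A)$, according to the rules
\begin{equation*}
    \kappa(0)=K,\qquad \kappa(i+1)=\kappa(i)\,x(i)\quad (i\in\zz).
\end{equation*}
Thus $\kappa(j)=\kappa(i)\,x[i:j]$ whenever $i\leq j$. By \eqref{e:return}, \emph{every position in $I$ has color $K$}.

\begin{definition}
    For $m\geq1$, we say that $\kappa$ \emph{has memory $m$} if there is a map $f$ on $L\cap A^m$, called the \emph{rule}, such that $\kappa(i)=f(x[i-m:i])$ for all $i\in\zz$.
\end{definition}

The goal of this section is the following proposition.

\begin{proposition}\label{p:memory}
    If $L$ is suffix-connected, then $\kappa$ has memory $1$.
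\end{proposition}

It relies on one observation about extension graphs.

\begin{lemma}\label{l:constant}
    Suppose that $\kappa$ has memory $m$, with rule $f$. Let $y\in L$ and $d\geq1$ satisfy $|y|+d=m$. Assign the coset $f(sy)$ to each left vertex $s$ of $\ext_{d,d}(y)$, and the coset $f(yt)t^{-1}$ to each right vertex $t$. This assignment is constant on every connected component.
\end{lemma}

\begin{proof}
    If $s$ and $t$ are adjacent, then $syt=x[i-m:i+d]$ for some $i$. The $m$ letters before position $i$ spell $sy$, and the $m$ letters before position $i+d$ spell $yt$. Therefore
    \begin{equation}\label{e:edge}
        f(yt)=\kappa(i+d)=\kappa(i)\,t=f(sy)\,t,
    \end{equation}
    so $s$ and $t$ receive the same coset.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:memory}]
    Choose $N$ such that every word of $L\cap A^N$ contains $uv$. If $x[i-N:i]=z\,uv\,z'$, then $i-|vz'|\in I$, and so $\kappa(i)=Kvz'$. Hence $\kappa$ has memory~$N$.

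    Suppose now that $\kappa$ has memory $m\geq2$, with rule $f$. Given $w\in L\cap A^{m-1}$, write $w=py$ and $d=|p|+1$ as in Definition~\ref{d:suffix}, so that $|y|+d=m$. The left vertices $ap$, where $aw\in L$, lie in one component of $\ext_{d,d}(y)$. By Lemma~\ref{l:constant}, the coset $f(apy)=f(aw)$ does not depend on the letter $a$. As $w$ was arbitrary, $\kappa$ has memory $m-1$. We conclude by descending induction.
\end{proof}

\section{Proof of the main result}
\label{s:main}

Recall that we must show that the return groups are pairwise conjugate and have rank $n-c+1$. In view of Lemma~\ref{l:rank}, Theorem~\ref{t:main} is a consequence of the following proposition.

\begin{proposition}\label{p:equal}
    If $L$ is suffix-connected, then $K_{u,v}=H_C$, where $C=\omega(a)$ if $u$ ends with the letter $a$, and $C=\alpha(b)$ if $v$ starts with the letter $b$.
\end{proposition}

The vertex $C$ is well defined: at least one of the two cases applies, and they agree by \eqref{e:consecutive} when both do.

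\begin{proof}
    We keep the notation of Section~\ref{s:colorings}. By \eqref{e:consecutive}, the word $x$ labels an infinite path in $\Gamma$, which at position $i$ visits the vertex $\omega(x(i-1))=\alpha(x(i))$. This vertex is $C$ for all $i\in I$. By \eqref{e:return}, every element of $\ret_{u,v}$ labels a loop at $C$, so $K\leq H_C$.

    Conversely, $\kappa$ has memory~$1$ by Proposition~\ref{p:memory}; let $f$ be its rule. Lemma~\ref{l:constant}, with $y=\emptyw$ and $d=1$, assigns a coset $\phi(D)$ to each component $D$ of $\ext(\emptyw)$, in such a way that
    \begin{equation*}
        \phi(\omega(a))=f(a),\qquad \phi(\alpha(a))=f(a)a^{-1}\qquad (a\in A).
    \end{equation*}
    Crossing an edge of $\Gamma$, in either direction, therefore multiplies $\phi$ on the right by the label that is read. In particular, $\phi(C)h=\phi(C)$ for all $h\in H_C$. But $C=\omega(x(-1))$, so $\phi(C)=f(x(-1))=\kappa(0)=K$. Thus $Kh=K$ for all $h\in H_C$, which means that $H_C\leq K$.
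\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
    In the notation of the proof of Lemma~\ref{l:rank}, consider the endomorphism of $F(A)$ which fixes $T$ and sends each $a\notin T$ to $h_a$. It is an automorphism, whose inverse fixes $T$ and sends each $a\notin T$ to $q_{\alpha(a)}^{-1}\,a\,q_{\omega(a)}$. It maps $F(A\setminus T)$ onto $H_C$, so by Proposition~\ref{p:equal} every return group is a free factor.

    Clearly (1) implies (2), and (2) implies (3) by the rank formula. If $c=1$, then $\Gamma$ is a single vertex $C$ with one loop per letter. Hence $H_C=F(A)$, which gives (1).
\end{proof}

\section{Conclusion}
\label{s:conclusion}

The proof separates the roles of the two hypotheses: uniform recurrence gives the coloring a finite memory, and suffix-connectedness shortens that memory. The first of these steps cannot be carried out under recurrence alone, as the even shift shows.

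\begin{example}
    Let $L$ be the set of words on $A=\{a,b\}$ having no factor $ba^kb$ with $k$ odd. This language is recurrent, since any two of its words can be joined by $a$ or by $aa$. In every graph $\ext(w)$, each of the two copies of $a$ is adjacent to all the vertices on the opposite side, so $L$ is suffix-connected. Now $\ret_{a,\emptyw}$ contains $a$ and $ba$, so it generates $F(A)$. On the other hand, $\ret_{b,\emptyw}=\{a^{2k}b : k\geq0\}$ generates the proper subgroup $\langle a^2,b\rangle$. These two return groups are not conjugate.
\end{example}

The second step treats one length at a time. If we only assume that the words of length at least $M\geq 1$ are suffix-connected, then the same descent shows that $\kappa$ has memory $M$. In that setting, all but finitely many return groups are known to be conjugate \cite{Gheeraert2024}. It would be interesting to know whether colorings also lead to a formula for their rank, which would complete the answer to \cite[Question~10.2]{Goulet2022}.

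\end{document}
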